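\documentclass{amsproc}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Su}{\underset{XYZ}{\mathfrak{S}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{Pseudo-Riemannian connections with parallel twistor-free torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study metric connections with parallel twistor-free torsion and non-zero vectorial component in arbitrary signature. They fall into four types. Two of these do not exist in Riemannian or Lorentzian geometry, and we determine the signatures in which they occur. We give a local description of all such connections in signature $(2,n-2)$, and we classify those with parallel curvature in every signature.
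\end{abstract}

\maketitle

\section{Introduction}

The torsion of a metric connection is called twistor-free if it is determined by a vector field $\xi$ and a 3-form $S$. Parallel torsion with $\xi=0$ is studied, e.g., in \cite{CMS21,EG22,MS26}. The case $\xi\neq0$ is much more rigid. Moroianu and Pilca \cite{MP} proved that a complete simply connected Riemannian manifold with such a connection is a warped product of a line and a manifold with a parallel Lie bracket on its tangent spaces. Ernst and Galaev \cite{EG23} solved the Lorentzian problem, in which $\xi$ may be isotropic. They showed that the metric is always incomplete. Apart from one family of 3-dimensional Kundt spaces, all their solutions satisfy $S(\xi)=0$, and $S$ obeys the Jacobi identity. Their proofs rest on the theory of Lorentzian holonomy algebras.

\emph{Here we remove the restriction on the signature.} One might expect the Lorentzian alternative to persist. Theorem \ref{ThTypes} shows that it fails in every signature of index at least two, and gives the correct replacement: exactly two further types appear. Theorems \ref{ThConf} and \ref{ThSplit} extend the conformal and warped product descriptions of \cite{MP,EG23} to all signatures. \emph{Theorem \ref{ThIndex2} describes all solutions of index two.} As in \cite{EG23}, the answer consists of explicit metrics and of constructions from tensors parallel for a Levi-Civita connection. Theorem \ref{ThCompl} extends the incompleteness theorem to all indefinite metrics.

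If the curvature is parallel as well, the connection is a homogeneous structure of class $\mathcal T_1\oplus\mathcal T_3$. The case $S=0$ was treated by Gadea and Oubi\~na \cite{GO97} and by Montesinos Amilibia \cite{MA01}. Meessen \cite{Meessen} proved that a Lorentzian space with a structure of class $\mathcal T_1\oplus\mathcal T_3$ and $\xi\neq0$ is locally symmetric or is a singular homogeneous plane wave \cite{BOL}. He observed that for non-isotropic $\xi$ his argument works in any signature. \emph{Theorem \ref{ThHom} settles the isotropic case in every signature}, and it classifies the connections as well as the metrics.

One question is left open. In index at least three we do not list all non-homogeneous connections of the two new types; for these we obtain the structure results of Theorems \ref{ThTypes}--\ref{ThSplit}.

Lemma \ref{LemMP} and the use of a conformal change of the metric come from \cite{MP}. The Riccati equation in the last section comes from \cite{EG23}.

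\section{Preliminaries}

Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $n\geq2$. Changing the sign of $g$ if necessary, we assume that the number $\nu$ of negative squares of $g$ is at most $n/2$, and we call $\nu$ the index. We follow the conventions of \cite{EG23}. Vectors are identified with 1-forms, and 2-forms with skew-symmetric endomorphisms, so that $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$. For a form $\alpha$ we write $\alpha(X)$ for its contraction with $X$. A 3-form $\tau$ thus defines a bracket $\tau(X,Y)$. Its Jacobiator
$$\sigma_\tau(X,Y,Z)=\Su\,\tau(\tau(X,Y),Z)$$
is a 4-form; here $\mathfrak S$ is the cyclic sum. If $e_i$, $e^i$ are dual bases, then
\begin{equation}\label{alg}
(X\wedge Y)\cdot\alpha=Y\wedge\alpha(X)-X\wedge\alpha(Y),\qquad \tau(X)\cdot\tau=-\sigma_\tau(X),\qquad 2\sigma_\tau=\sum_i\tau(e_i)\wedge\tau(e^i).
\end{equation}

By a \emph{geometry} we mean $(M,g)$ with a vector field $\xi\neq0$ and a 3-form $S$ that are parallel for the connection
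\begin{equation}\label{conn}
\nabla_X=\nabla^g_X+X\wedge\xi+\tfrac12S(X).
\end{equation}
We put $\theta=g(\xi,\cdot)$ and $F=S(\xi)$. The torsion of $\nabla$ is $T(X,Y)=\theta(X)Y-\theta(Y)X+S(X,Y)$. Hence for each $m$-form $\alpha$,
\begin{equation}\label{d}
d\alpha=\sum_ie^i\wedge\nabla_{e_i}\alpha+m\,\xi\wedge\alpha+\sum_iS(e_i)\wedge\alpha(e^i).
\end{equation}
In particular $d\xi=F$.

Let $\g\subset\so(T_xM)$ be the annihilator of $\xi$ and $S$. The curvature $R$ of $\nabla$ takes values in $\g$, and the first Bianchi identity reads
\begin{equation}\label{Bianchi}
\Su R(X,Y)Z=\sigma_S(X,Y,Z)+\Su\theta(X)S(Y,Z)+\Su F(X,Y)Z.
\end{equation}
Put $R(X,Y,U,V)=g(R(X,Y)U,V)$, and let $b(X,Y,Z,V)$ be the scalar product of \eqref{Bianchi} with $V$. Then
$$2R(X,Y,U,V)-2R(U,V,X,Y)=b(X,Y,U,V)-b(X,Y,V,U)-b(U,V,X,Y)+b(U,V,Y,X).$$
Substituting the right-hand side of \eqref{Bianchi}, we obtain
\begin{equation}\label{pair}
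\begin{gathered}
R(X,Y,U,V)-R(U,V,X,Y)=g(B(X,Y)U,V),\\
B(X,Y)=\tfrac12\big(\theta(X)S(Y)-\theta(Y)S(X)-\xi\wedge S(X,Y)\big)+FY\wedge X-FX\wedge Y.
\end{gathered}
\end{equation}

If $\xi$ is isotropic, we choose an isotropic vector $q$ with $\theta(q)=1$ and identify the screen $\xi^\perp/\Real\xi$ with $E=\langle\xi,q\rangle^\perp$. We denote by $S_E$ the restriction of $S$ to $E$, and put $[Y,Z]=S_E(Y,Z)=\ad_YZ$. If moreover $F=0$, then for some $\omega\in\wedge^2E$,
\begin{equation}\label{screen}
S=S_E+\xi\wedge\omega,\qquad \sigma_S=\sigma_{S_E}-\xi\wedge\gamma,\qquad\text{where }\gamma=\omega\cdot S_E.
\end{equation}
When $S_E$ is a Lie bracket, $\gamma$ is, up to sign, the Chevalley--Eilenberg differential of $\omega$.

Besides the local de Rham--Wu theorem, we use three known facts.
\begin{itemize}
\item[(A)] On a reductive Lie algebra, an $\ad$-invariant exact form is zero \cite{Koszul}.
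\item[(B)] If a Lie algebra with an invariant Lorentzian metric has no simple ideals, then its 3-form is $w\wedge J$. Here $w,r$ are isotropic, $g(w,r)=1$, and $J$ is a 2-form on $\langle w,r\rangle^\perp$ \cite{Medina}.
\item[(C)] Let $T$ and $R$ be 2-forms on a pseudo-Euclidean space $V$ with values in $V$ and $\so(V)$, respectively. Suppose that each $R(X,Y)$ annihilates $T$ and $R$, and that
$$\Su R(X,Y)Z=\Su T(T(X,Y),Z),\qquad \Su R(T(X,Y),Z)=0.$$
Then $T$ and $R$ are the torsion and curvature at a point of a metric connection with parallel torsion and curvature, which is locally unique. These conditions are also necessary. See \cite{Nomizu,Tricerri,CLBook} and \cite[Ch.~VI, \S7]{KN}.
\end{itemize}

\section{Main Results}

\begin{theorem}\label{ThTypes}
Every geometry is of exactly one of the following types.
\begin{itemize}
\item[I.] $S(\xi)=0$ and $\sigma_S=0$.
\item[II.] $n=3$, $\xi$ is isotropic, and $S\neq0$.
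\item[III.] $S(\xi)=\xi\wedge w$, where $\xi$ and $w$ span a totally isotropic plane. In this case $g(S,S)=0$.
\item[IV.] $\xi$ is isotropic, $S(\xi)=0$ and $\sigma_S\neq0$. In this case the screen is a non-reductive Lie algebra, and $\sigma_S=-\xi\wedge\gamma$ for an $\ad$-invariant exact 3-form $\gamma$ on it.
\end{itemize}
Type III occurs in dimension $n$ and index $\nu$ if and only if $\nu\geq2$. Type IV occurs if and only if $\nu\geq2$ and $n\geq6$. Whenever $\xi$ is isotropic, the distribution $\xi^\perp$ is integrable and totally geodesic.
\end{theorem}

Type II is Lorentzian and is described in \cite[Theorem 7]{EG23}. The next theorem describes type I and a part of type IV.

\begin{theorem}\label{ThConf}
Let $(M,h)$ be a pseudo-Riemannian manifold with a parallel vector field $p\neq0$ and a parallel 3-form $\tau$. Let $k\in\Real$ and a function $\varphi$ be such that, with respect to $h$,
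$$\tau(p)=0,\qquad \sigma_\tau=-k\,p^\flat\wedge\tau,\qquad k\,h(p,p)=0,\qquad p^\flat=e^{(k-1)\varphi}d\varphi.$$
Then
$$g=e^{(2-k)\varphi}h,\qquad \xi=e^{-\varphi}p,\qquad S=e^{(3-2k)\varphi}\tau$$
is a geometry with $S(\xi)=0$ and $\sigma_S=-k\,\xi\wedge S$.

Conversely, every simply connected geometry of type I is globally of this form with $k=0$. Every simply connected geometry of type IV with $\sigma_S=-k\,\xi\wedge S$ is globally of this form with the same $k$.
\end{theorem}

\begin{rem}
If $S(\xi)=0$, then $(g,\xi,0)$ is again a geometry. So the \emph{metrics} of type IV are always given by Theorem \ref{ThConf} with $k=0$ and $\tau=0$.

If $g(\xi,\xi)=\varepsilon=\pm1$, then $h(p,p)=\varepsilon$, and locally $g=\varepsilon(d\varphi)^2+e^{2\varphi}g_N$, where $\tau$ is a parallel form on $N$. If $M$ is simply connected and $\xi$ is complete, this holds globally, since $\xi\varphi=\varepsilon$ and the flow of $\xi$ identifies $M$ with $\Real\times\varphi^{-1}(0)$. Thus \cite[Theorem 4]{EG23} holds in every signature.
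\end{rem}

\begin{ex}\label{ExIV}
Let $h$ be a flat metric on $\Real^n$ with $\nu\geq2$ and $n\geq6$. Choose mutually orthogonal hyperbolic pairs $p,q$ and $w,r$, and orthonormal vectors $e_1,e_2$ orthogonal to them. Let
$$\tau=w\wedge e_1\wedge e_2+p\wedge r\wedge w.$$
Since $(r\wedge w)w=w$, formula \eqref{screen} gives $\sigma_\tau=-p\wedge\tau\neq0$. Theorem \ref{ThConf} with $k=1$ and a linear function $\varphi$ yields a geometry of type IV.
\end{ex}

Define the Killing operator $\kappa$ of a geometry by $g(\kappa X,Y)=\tr(S(X)S(Y))$. Its trace is a non-zero multiple of $g(S,S)$.

\begin{theorem}\label{ThSplit}
Let $\xi$ be isotropic and $S(\xi)=0$. The latter is automatic if $n\neq3$ and $g(S,S)\neq0$. Then locally
$$M=M_0\times N,\qquad g=g_0+e^{2\varphi}g_N,\qquad S=S_0+e^{3\varphi}\tau_N,$$
where $(M_0,g_0,\xi,S_0)$ is a geometry with $S_0(\xi)=0$, $\theta=d\varphi$ and nilpotent Killing operator. The form $\tau_N$ is parallel on $(N,g_N)$ and defines a semisimple Lie bracket. If $g(S,S)\neq0$, then $\dim N>0$. Conversely, each such warped product is a geometry.
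\end{theorem}

For $\nu=1$ the screen of $M_0$ is abelian, so $S_0=\xi\wedge\omega$, and we recover the structure found in \cite[Theorems 6 and 8]{EG23}. For $\nu=2$ we have the following list. In items 3 and 4, $\xi$ is given as a 1-form.

\begin{theorem}\label{ThIndex2}
Every geometry of index 2 is locally one of the following.
\begin{itemize}
\item[1.] A geometry from Theorem \ref{ThConf} with $k=0$.
\item[2.] A warped product from Theorem \ref{ThSplit}, where $N$ is Riemannian or a point, and $M_0$ is given by Theorem \ref{ThConf} with $k\neq0$.
\item[3.] In coordinates $s,t,y,v,x^1,\dots,x^{n-4}$ with $\rho=t-s>0$,
\begin{gather*}
g=\frac1{\rho^2}\Big(2\,ds\,dy+2\,dt\,dv-\frac2\rho(y\,ds+v\,dt)\,dt+H(s,t,x)(dt)^2+g_t\Big),\\
\xi=\frac{ds}\rho,\qquad S=\frac1{\rho^3}\,dt\wedge(dy\wedge ds+\omega_t).
\end{gather*}
Here $H$ is arbitrary, $g_t$ is a $t$-family of Riemannian metrics in the variables $x$, and $\omega_t$ is a $t$-family of 2-forms in these variables such that $dt\wedge\omega_t$ is parallel for the metric $2\,dt\,dv+g_t$.
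\item[4.] $n=5$, $g=2\xi q+2wr+\epsilon^{-1}z^2$ and $S=\xi\wedge(w\wedge q+r\wedge z)$, where $\epsilon>0$ is a constant and, in coordinates $u,x,y,s,v$,
\begin{gather*}
\xi=e^{-x}du,\qquad w=dx,\qquad z=e^{-x}(dy+s\,du),\qquad \epsilon r=e^xG_x\,dx-ds-z,\\
\epsilon q=dv+s\,dx+G\,dy+\Big(\big(G_u-e^{-x}(G+G_x)\big)y-G_xs-e^{-x}v+C\Big)du.
\end{gather*}
Here $G(x,u)$ and $C(x,u)$ are arbitrary functions.
\end{itemize}
Conversely, all these are geometries, and those in items 3 and 4 are of type III. Item 3 gives a geometry of type III for metrics $g_t$ of any signature.
\end{theorem}

We now turn to homogeneous structures, with no assumption on the signature.

\begin{theorem}\label{ThHom}
Let a geometry satisfy $\nabla R=0$. Then $S(\xi)=0$.

If $\xi$ is not isotropic, then $g$ has constant curvature $-g(\xi,\xi)$. The geometries in question are locally those of Theorem \ref{ThConf} with $k=0$ and flat $h$.

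The geometries with $\nabla R=0$ and isotropic $\xi$ are locally classified by the following data: a metric Lie algebra $(E,\langle\cdot,\cdot\rangle,S_E)$, a skew-symmetric endomorphism $\omega$ and a self-adjoint endomorphism $Q$ of $E$, such that $\gamma=\omega\cdot S_E$ is $\ad$-invariant and
\begin{equation}\label{data}
4\ad_{QY}=(\omega\cdot\gamma-2\gamma)(Y),\qquad [\gamma(Y),Q]=0\qquad\text{for all }Y\in E.
\end{equation}
The data are taken up to isomorphism and up to adding an inner derivation to $\omega$. At a point, $S=S_E+\xi\wedge\omega$. The metric is locally the singular homogeneous plane wave
\begin{equation}\label{wave}
g=2\,du\,dv+\langle dx,dx\rangle+\big\langle Q\,u^{\omega/2}x,\,u^{\omega/2}x\big\rangle\frac{(du)^2}{u^2},\qquad u>0,\quad x\in E.
\end{equation}
\end{theorem}

Every pair $\omega,Q$ occurs, with $S_E=0$. If $\omega\cdot S_E=kS_E$, then $Q=\frac14k(k-2)\id$ solves \eqref{data}. So type IV contains homogeneous structures, while types II and III do not.

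\begin{theorem}\label{ThCompl}
In a geometry with indefinite metric, each point lies on an incomplete space-like, an incomplete time-like and an incomplete light-like geodesic of $g$.
\end{theorem}

\section{Proof of Theorem \ref{ThTypes}}

All tensors involved are parallel, so it suffices to determine the type at one point.

\begin{lem}\label{LemMP}
It holds that $\sigma_S(\xi)=2\xi\wedge F$ and $3F\wedge S+2\xi\wedge\sigma_S=0$.
\end{lem}

\begin{proof}
The first equality is the scalar product of \eqref{Bianchi} with $\xi$. By \eqref{alg},
$$\sum_jS(e_j)\wedge\sigma_S(e^j)=\sum_{i,j}S(e_j)\wedge S(e_i,e^j)\wedge S(e^i).$$
This vanishes, since $S(e_i,e_j)$ is skew-symmetric in $i,j$ and 2-forms commute. Hence \eqref{d} gives $dS=3\xi\wedge S+2\sigma_S$ and $d\sigma_S=4\xi\wedge\sigma_S$. The second equality is $d(dS)=0$.
\end{proof}

Contracting the first equality with $\xi$, we get $g(\xi,\xi)F=0$. If $\xi$ is not isotropic, then $F=0$, $\sigma_S(\xi)=0$ and $\xi\wedge\sigma_S=0$, so the type is I. From now on $\xi$ is isotropic.

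\begin{lem}\label{LemF}
There is $w\in E$ such that $F=\xi\wedge w$ and $\xi\wedge S(w)=0$.
\end{lem}

\begin{proof}
Since $R(U,V)\xi=0$, formula \eqref{pair} gives
\begin{equation}\label{Rxi}
R(\xi,Y)=-\tfrac12\theta(Y)F-\tfrac32\,\xi\wedge FY.
\end{equation}
This endomorphism annihilates $S$, and $F\cdot S=-\sigma_S(\xi)=-2\xi\wedge F$. Therefore
\begin{equation}\label{key}
2\theta(Y)\,\xi\wedge F=3\,FY\wedge F-3\,\xi\wedge S(FY)\qquad\text{for all }Y.
\end{equation}
As $F\xi=0$, we may write $F=F_E+\xi\wedge w$ with $F_E\in\wedge^2E$ and $w\in E$. The wedge product of \eqref{key} with $\xi$ shows that $w\wedge F_E=0$ and $F_EY\wedge F_E=0$ for all $Y\in E$.

Suppose that $F_E\neq0$. Then $F_E$ has rank 2, and $w=-F_EU$ for some $U\in E$. The vector $Y=q+U$ satisfies $FY=0$ and $\theta(Y)=1$. So \eqref{key} gives $\xi\wedge F_E=0$, a contradiction. Thus $F=\xi\wedge w$, and \eqref{key} with $Y=q$ gives $\xi\wedge S(w)=0$.
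\end{proof}

For sections $X,Y$ of $\xi^\perp$ we now have $g(\nabla^g_XY,\xi)=-\frac12F(X,Y)=0$. So $\xi^\perp$ is integrable and totally geodesic. Write $S(w)=\xi\wedge\zeta$. We consider three cases.

\emph{Suppose that $g(w,w)\neq0$.} The equalities $S(w,\xi)=-Fw$ and $S(w,w)=0$ give $g(\zeta,\xi)=-g(w,w)$ and $g(\zeta,w)=0$. Hence $L=\langle\xi,w,\zeta\rangle$ is non-degenerate of dimension 3. Each $A\in\g$ annihilates $F$, so $Aw=\lambda\xi$ for some $\lambda$. Then $\xi\wedge A\zeta=S(Aw)=\lambda\,\xi\wedge w$. Thus $\g$ preserves $L$. For $U\in L^\perp$ we have $B(w,U)=g(w,w)\,\xi\wedge U$, and \eqref{pair} yields
$$0=R(w,U,\zeta,U)-R(\zeta,U,w,U)=-g(w,w)^2g(U,U).$$
Consequently $L^\perp=0$, and the type is II.

\emph{Suppose that $w\neq0$ is isotropic.} Then $\nu\geq2$, and
\begin{equation}\label{SIII}
S=\xi\wedge w\wedge q+\xi\wedge\omega+S_E,\qquad S_E(w)=0,\qquad 2\sigma_{S_E}=-3\,w\wedge S_E,
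\end{equation}
with $\omega\in\wedge^2E$. The last equality follows from $\xi\wedge(3w\wedge S+2\sigma_S)=0$. Take its scalar product with $Y\wedge S_E$, where $Y\in E$. The left-hand side gives $-2g(S_E(Y)\cdot S_E,S_E)=0$. The right-hand side gives $-3g(w,Y)g(S_E,S_E)$. Hence $g(S,S)=g(S_E,S_E)=0$, and the type is III.

\emph{Suppose that $F=0$.} By Lemma \ref{LemMP} and \eqref{screen}, $S_E$ is a Lie bracket and $\sigma_S=-\xi\wedge\gamma$. For $Y\in E$, \eqref{alg} gives
\begin{equation}\label{act}
S(Y)\cdot S=-\xi\wedge\gamma(Y),\qquad(\xi\wedge Y)\cdot S=-\xi\wedge\ad_Y.
\end{equation}
The equality $R(U,V)\cdot S=0$ means that $\Su R(U,V,S(X,Y),Z)=0$. So \eqref{pair} implies
\begin{equation}\label{cyc}
\Su R(S(X,Y),Z)=-\tfrac12\Su\theta(X)S(S(Y,Z))-\tfrac12\,\xi\wedge\sigma_S(X,Y,Z).
\end{equation}
For $X=q$ and $Y,Z\in E$ the right-hand side equals $-\frac12\Lambda(Y,Z)$, where
$$\Lambda(Y,Z)=S([Y,Z])-\xi\wedge\gamma(Y,Z).$$
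Thus $\Lambda(Y,Z)\in\g$.

\begin{lem}\label{LemInv}
Let $S_E$ be a Lie bracket and $S=S_E+\xi\wedge\omega$. Then $\Lambda(Y,Z)\cdot S=0$ for all $Y,Z\in E$ if and only if $\gamma$ is $\ad$-invariant. In that case $\gamma(Y)\cdot S_E=0$ for all $Y\in E$.
\end{lem}

\begin{proof}
Put $P(Y,Z,U,V)=\gamma([Y,Z],U,V)$. By \eqref{act}, the first condition says that $P(Y,Z,U,V)=P(U,V,Y,Z)$. The full alternation of $P$ is a multiple of $\omega\cdot\sigma_{S_E}=0$. Hence this symmetry is equivalent to the vanishing of the cyclic sum of $P(Y,Z,U,V)$ over $Z,U,V$. That sum equals $-(\ad_Y\cdot\gamma)(Z,U,V)$. If $P$ is symmetric, it also equals $-(\gamma(Y)\cdot S_E)(Z,U,V)$.
\end{proof}

If $\gamma=0$, the type is I. Otherwise $E$ is not reductive by (A), and the type is IV. A Lie algebra with a definite invariant metric is reductive, so then $\nu\geq2$. If $\dim E\leq3$, then $\so(E)$ annihilates $\wedge^3E$, so type IV also requires $n\geq6$.

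The existence statements follow from Example \ref{ExIV} and from item 3 of Theorem \ref{ThIndex2} with $\omega_t=0$. Both constructions are verified below. \qed

\section{Proof of Theorems \ref{ThConf} and \ref{ThSplit}}

Let $g,\xi,S$ be any tensors with $S(\xi)=0$ and $\theta=d\varphi$, and let $\nabla$ be given by \eqref{conn}. For a simply connected geometry with $S(\xi)=0$ the function $\varphi$ exists, because $d\xi=F$. Let $k\,g(\xi,\xi)=0$, and put
$$h=e^{(k-2)\varphi}g,\qquad p=e^\varphi\xi,\qquad\tau=e^{(2k-3)\varphi}S.$$
The formula for a conformal change of the metric gives
\begin{equation}\label{conf}
\nabla^h_X=\nabla_X-\tfrac k2X\wedge\xi-\big(1-\tfrac k2\big)\theta(X)\id-\tfrac12S(X).
\end{equation}
Apply this to the vector field $\xi$ and to the 3-form $S$. Using \eqref{alg}, we obtain
\begin{equation}\label{ptau}
\nabla^h_Xp=e^\varphi\nabla_X\xi,\qquad
\nabla^h_X\tau=e^{(2k-3)\varphi}\Big(\nabla_XS+\tfrac12(\sigma_S+k\,\xi\wedge S)(X)\Big).
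\end{equation}
Moreover, if $p^\flat$ and $\sigma_\tau$ are computed with $h$, then
$$p^\flat=e^{(k-1)\varphi}d\varphi,\qquad \sigma_\tau+k\,p^\flat\wedge\tau=e^{(3k-4)\varphi}(\sigma_S+k\,\xi\wedge S).$$
These formulas prove both directions of Theorem \ref{ThConf}. \qed

\medskip

{\bf Proof of Theorem \ref{ThSplit}.} The assertion about $g(S,S)\neq0$ and $n\neq3$ is contained in Theorem \ref{ThTypes}. We use the above formulas with $k=0$. By \eqref{ptau}, the tensors $g,\xi,S$ form a geometry if and only if
\begin{equation}\label{KY}
\nabla^hp=0,\qquad\nabla^h_X\tau=\tfrac12e^\varphi\sigma_\tau(X).
\end{equation}

Let $TM=V_0\oplus V_1$ be the decomposition such that $\kappa$ is nilpotent on $V_0$ and invertible on $V_1$. It is orthogonal and $\nabla$-parallel. We have $\xi\in V_0$, and we choose $q\in V_0$. Then $\s=V_1$ lies in $E$. For $X,Y\in E$,
$$g(\kappa X,Y)=\tr(\ad_X\ad_Y),\qquad g(\kappa q,X)=\tr(\omega\ad_X).$$
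So $\kappa$ induces on the screen the operator $\kappa_E$ of the Killing form, which commutes with all skew-symmetric derivations. Hence these derivations preserve $\s$ and $E\cap V_0$. In particular both subspaces are ideals, and $\s$ is semisimple by Cartan's criterion.

We claim that $\omega\s=0$. Since $\gamma$ is $\ad$-invariant, the class of $\omega$ modulo the skew-symmetric derivations is $\s$-invariant. By complete reducibility, $\omega=\omega'+\delta$, where $\delta$ is a skew-symmetric derivation and $\omega'$ commutes with $\ad\s$. The map $\omega'$ preserves $\s=[\s,\s]$. For $X,Y,Z\in\s$ we have $\omega'[X,Y]=[X,\omega'Y]=[\omega'X,Y]$, whence
$$g(\omega'[X,Y],Z)=g(\omega'Y,[Z,X])=-g(Y,[Z,\omega'X])=-g(\omega'[X,Y],Z).$$
Thus $\omega'\s=0$, and $\omega$ acts on $\s$ as $\ad_{X_0}$ for some $X_0\in\s$. For all $X\in\s$ we get $0=g(\kappa q,X)=\tr(\ad_{X_0}\ad_X)$. Hence $X_0=0$, which proves the claim.

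It follows that $S\in\wedge^3V_0\oplus\wedge^3V_1$. By \eqref{conf}, $V_0$ and $V_1$ are $\nabla^h$-parallel. So locally $(M,h)=(M_0,h_0)\times(N,g_N)$, and $p$ and $\varphi$ are defined on $M_0$. Write $\tau=\tau_0+\tau_N$ accordingly. Then $\sigma_\tau=\sigma_{\tau_0}\in\wedge^4V_0$. Now \eqref{KY} says exactly that $\tau_N$ is a parallel form on $N$ and that $\tau_0$ is a form on $M_0$ satisfying \eqref{KY}. This proves both directions. If $g(S,S)\neq0$, then $\tr\kappa\neq0$ and $V_1\neq0$. \qed

\section{Proof of Theorem \ref{ThIndex2}}

Type I gives item 1, and type II does not occur in index 2.

\subsection*{Type IV}
Apply Theorem \ref{ThSplit}. The factor $M_0$ is of type IV, so it has index 2, and $N$ is Riemannian. We may assume that $M=M_0$. Then the screen is Lorentzian and has no simple ideals. By (B), $S_E=w\wedge J$ with $0\neq J\in\wedge^2E_0$, where $E=\langle w,r\rangle\oplus E_0$ and $E_0$ is Euclidean. Write
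$$\omega=k\,r\wedge w+w\wedge b+r\wedge a+\omega_0,\qquad a,b\in E_0,\quad\omega_0\in\wedge^2E_0.$$
Then
$$\gamma=kS_E+w\wedge[\omega_0,J]+a\wedge J+r\wedge w\wedge Ja.$$
Invariance of $\gamma$ under $\ad_r=J$ gives $[J,[J,\omega_0]]=0$ and $J^2a=0$. Since $J$ is semisimple, $[J,\omega_0]=0$ and $Ja=0$. Invariance under $\ad_Y=-w\wedge JY$ then gives $a\wedge J^2Y=0$ for all $Y\in E_0$, so $a=0$. Thus $\gamma=kS_E$ and $\sigma_S=-k\,\xi\wedge S$. Here $k\neq0$ is constant, since both forms are parallel. Theorem \ref{ThConf} gives item 2.

\subsection*{Type III: the torsion}
Write $E=\langle w,r\rangle\oplus E_0$, where $r$ is isotropic, $g(w,r)=1$, and $E_0=\langle w,r\rangle^\perp\cap E$ is Euclidean.

\begin{lem}\label{LemIII}
In a suitable basis of this kind, either $S=\xi\wedge w\wedge q+w\wedge\omega_1$ with $\omega_1\in\wedge^2E_0$, or $E_0=\Real z$ with $z\neq0$ and $S=\xi\wedge(w\wedge q+r\wedge z)$.
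\end{lem}

\begin{proof}
By \eqref{SIII}, $S_E=w\wedge\omega_1+S_0$ with $\omega_1\in\wedge^2E_0$ and $S_0\in\wedge^3E_0$. Comparing \eqref{SIII} with \eqref{screen}, applied to $S_E$, we get $\omega_1\cdot S_0=\frac32S_0$. The operator $\omega_1$ has imaginary eigenvalues, so $S_0=0$.

For $U\in E$, the map $\exp(\xi\wedge U)$ adds $w\wedge U-S_E(U)$ to $\omega$. This term is $w\wedge r-\omega_1$ for $U=r$, and $w\wedge(1+\omega_1)U$ for $U\in E_0$. Since $1+\omega_1$ is invertible, we may assume that
$$S=\xi\wedge(w\wedge q+r\wedge z+\omega_0)+w\wedge\omega_1,\qquad z\in E_0,\quad\omega_0\in\wedge^2E_0.$$
For $b\in E_0$ orthogonal to $z$, the map $\exp(w\wedge b)$ adds $b\wedge z$ to $\omega_0$. It also creates terms in $\xi\wedge w\wedge E_0$, which are removed as before. So we may assume that $\omega_0z=0$.

An element annihilating $\xi$ and $F$ has the form
$$A=\lambda\,\xi\wedge r+c\,\xi\wedge w+\xi\wedge a+w\wedge b+A_0,\qquad a,b\in E_0,\quad A_0\in\so(E_0).$$
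By \eqref{alg}, it annihilates $S$ if and only if
\begin{equation}\label{stab}
\lambda=-g(b,z),\quad A_0z=0,\quad[A_0,\omega_1]=0,\quad a=Lb,\quad[A_0,\omega_0]+b\wedge z=\lambda\omega_1,
\end{equation}
where $L=(1+\omega_1)^{-1}\omega_0$. For $U\in E_0$, let $\mathsf bU$ and $\mathsf b'U$ be the $b$-components of $R(q,U)$ and $R(r,U)$. Their $a$-components are $L\mathsf bU$ and $L\mathsf b'U$. Evaluating \eqref{pair} on $(q,U,r,U')$, $(r,U,r,U')$ and $(q,U,q,U')$ with $U,U'\in E_0$, we get
\begin{equation}\label{matr}
\mathsf b-(L\mathsf b')^*=-1-\tfrac12\omega_1,\qquad\mathsf b'=(\mathsf b')^*,\qquad L\mathsf b-(L\mathsf b)^*=-\omega_0.
\end{equation}

Let $z\neq0$. Applying the last equation of \eqref{stab} to $z$, we find $b\in\Real(z+\omega_1z)$. So $\mathsf b$ and $\mathsf b'$ have rank at most 1. Since $1+\frac12\omega_1$ is invertible, \eqref{matr} gives $\dim E_0\leq2$. Then $\omega_0z=0$ forces $\omega_0=0$. Hence $L=0$, and \eqref{matr} gives $\dim E_0=1$.

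Let $z=0$. Eliminating $\mathsf b$ and $\mathsf b'$ from \eqref{matr}, we obtain
$$\omega_0=(1+\omega_1)^{-1}\omega_0\big(1+\tfrac12\omega_1\big)+\big(1-\tfrac12\omega_1\big)\omega_0(1-\omega_1)^{-1}.$$
Multiply by $1+\omega_1$ on the left and by $1-\omega_1$ on the right. The result is
$$[\omega_1,[\omega_1,\omega_0]]+[\omega_1,\omega_0]-2\omega_0=0.$$
The roots $1$ and $-2$ of $X^2+X-2$ are not imaginary, so $\omega_0=0$.
\end{proof}

It remains to integrate the two cases. We use local frames in which $g,\xi,S$ have the above constant components, and we treat the frame vectors as 1-forms. The connection form is $\g$-valued, and \eqref{d} gives the structure equations. Conversely, if a frame and a $\g$-valued form satisfy these equations, they define a metric connection that preserves $\xi,S$ and has torsion $T$. This connection is \eqref{conn}, so we obtain a geometry.

\subsection*{The first case of Lemma \ref{LemIII}}
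Put $S'=\xi\wedge w\wedge q$ and $S''=w\wedge\omega_1$. By \eqref{stab}, $\g$ annihilates $S'$ and $S''$ separately, and it contains all $S''(X)$. Hence $(g,\xi,S)$ is a geometry if and only if $(g,\xi,S')$ is a geometry whose connection $\nabla'=\nabla-\frac12S''$ preserves $S''$.

We now describe $(g,\xi,S')$; here the signature of $E_0$ plays no role. The annihilator of $\xi$ and $S'$ is $\Real\,\xi\wedge w+w\wedge E_0+\so(E_0)$. Let $e$ be the $E_0$-valued part of the coframe, and let $\mu,\beta,\Omega$ be the components of the connection form. The structure equations are
\begin{gather*}
d\xi=dw=\xi\wedge w,\qquad dq=\mu\wedge w+(\xi+w)\wedge q,\\
de=\Omega\wedge e+\beta\wedge w+\xi\wedge e,\qquad dr=-\mu\wedge\xi-\langle\beta\wedge e\rangle+\xi\wedge(r-q).
\end{gather*}
Thus $w-\xi=d\ln\rho$ for a function $\rho>0$, and $d(\rho\xi)=0$. So $\rho\xi=ds$ and $\rho w=dt$, where $t=s+\rho$. With $\hat e=\rho e$ we get
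$$d(\rho q)=(\mu-2q)\wedge dt,\qquad d\hat e=\Omega\wedge\hat e+(\beta-e)\wedge dt.$$

A change of the frame adds arbitrary multiples of $w$ to $q$ and to $e$. By the first equation we may therefore assume that $\rho q=dy$, and then $\mu=2q+mw$ for some function $m$. By the second equation the system $e=dt=0$ is integrable. So we may assume that the components of $e$ are combinations of differentials $dx^i$. Contract the second equation with a vector field $V$ on which $dx^i$ and $dt$ vanish. This gives $\beta(V)=0$ and $\mathcal L_V\hat e=\Omega(V)\hat e$. Hence $g_t=\langle\hat e,\hat e\rangle$ depends only on $x$ and $t$.

For $\chi=\rho r+y\xi$ the last structure equation becomes
\begin{equation}\label{chi}
d\chi=w\wedge\chi+m'\,ds\wedge dt-\langle\beta\wedge\hat e\rangle,
\end{equation}
where the function $m'$ replaces $m$. On the level sets of $t$, the closed form $d\chi$ involves only the $dx^i$. Consequently $\chi=dv+A+f\,dt$ with $A=\sum A_i(x,t)dx^i$. The functions $s,t,y,v,x^i$ are coordinates. By \eqref{chi}, $df+\rho^{-1}dv$ is a combination of $ds$, $dt$, $dx^i$. So $f=-v/\rho+\frac12H(s,t,x)$. We obtain the metric of item 3 with the extra term $2A\,dt$ in the parentheses. This term is removed by choosing the $x^i$ constant along $\partial_t-A^\sharp$, which changes only $H$ and $g_t$.

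Conversely, let $g$ be as in item 3. Choose a $g_t$-orthonormal coframe $\hat e(x,t)$ such that $\partial_t\hat e=\Sigma\hat e$ with $\Sigma$ self-adjoint. Let $\Omega$ be the Levi-Civita form of $g_t$. Put $\beta=e-\Sigma\hat e+K\,dt$, where $\langle K,\hat e\rangle=\frac12d_xH$. Then all the equations hold for a suitable $m'$.

Finally, $S''=\rho^{-3}dt\wedge\omega_t$ is $\nabla'$-parallel if and only if the matrix of $\omega_t$ in the coframe $\hat e$ is covariantly constant for $\Omega$. Since $\Omega$ is also the screen connection of $2\,dt\,dv+g_t$, this is the condition stated in item 3.

\subsection*{The second case of Lemma \ref{LemIII}}
Let $\epsilon=g(z,z)$. By \eqref{stab}, $\g$ is 2-dimensional. With connection forms $\lambda,\mu$, the structure equations are
\begin{gather*}
d\xi=\xi\wedge w,\qquad dw=\lambda\wedge\xi+\xi\wedge(w-z),\qquad dz=-\lambda\wedge w+\xi\wedge(z+\epsilon r),\\
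dr=\epsilon^{-1}\lambda\wedge z+\mu\wedge\xi+\xi\wedge(r-q),\qquad dq=-\lambda\wedge r-\mu\wedge w+(\xi+w)\wedge q+r\wedge z.
\end{gather*}
A change of the frame adds an arbitrary multiple of $\xi$ to $w$. Another one, fixing $w$ and $z$, adds an arbitrary multiple of $\xi$ to $r$.

By the first equation we may assume that $\xi=e^{-x}du$ and $w=dx$. The second gives $\lambda=w-z+a\xi$ for a function $a$. The third becomes $d(e^xz)=du\wedge(z+\epsilon r-aw)$. Hence $e^xz=dy+s\,du$, and we may assume that $\epsilon r=a\,dx-ds-z$. The fourth equation now says that $a=a(x,u)$ and
$$\epsilon\mu=-ds-e^xa_uw+az+\epsilon(r-q)+m\xi$$
for a function $m$. The fifth becomes
$$\epsilon\,dq=w\wedge(az-ds)+\epsilon\,\xi\wedge(q-ar)+m\,w\wedge\xi.$$
Choose $G(x,u)$ with $a=e^xG_x$. Modulo $du$, the last equation gives $\epsilon q=dv+s\,dx+G\,dy+f\,du$. Apart from determining $m$, its remaining part is
$$df\equiv G_u\,dy-e^{-x}\big(dv+a\,ds+(G+G_x)dy\big)\pmod{dx,du}.$$
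This is item 4. Conversely, for any $G$ and $C$ the forms of item 4, with the above $\lambda$ and $\mu$, satisfy all five equations. \qed

\section{Proof of Theorem \ref{ThHom}}

Suppose first that $F=\xi\wedge w\neq0$. By \eqref{Rxi}, $R(\xi,q)=-2F$. Since $\nabla R=0$, this gives $F\cdot R=0$. As $\g$ commutes with $F$, for $Y\in E$ we have
$$0=(F\cdot R)(q,Y)=-R(w,Y)+2g(w,Y)F.$$
In type II this fails for $Y=w$. In type III, $R(U,V)w\in\Real\xi$, so \eqref{pair} gives $R(w,Y)=B(w,Y)=-g(w,Y)F$. Then $3g(w,Y)F=0$ for all $Y\in E$, which is false. Thus $F=0$.

Let $h=e^{-2\varphi}g$, with $\varphi$ vanishing at the chosen point. We regard curvatures as $(1,3)$-tensors. Use \eqref{conf} with $k=0$ and the identity $[S(X),S(Y)]=S(S(X,Y))-\sigma_S(X,Y)$. We get
\begin{equation}\label{RRh}
R(X,Y)=R^h(X,Y)+\tfrac14S(S(X,Y))+\tfrac14\sigma_S(X,Y)+\tfrac12\big(\theta(X)S(Y)-\theta(Y)S(X)\big).
\end{equation}
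So $\nabla R=0$ if and only if $\nabla R^h=0$. By \eqref{ptau}, the form $de^{-\varphi}$ is $\nabla^h$-parallel. Hence $R^h(\xi,\cdot)=0$, and the conformal change formula gives
$$R^g(X,Y)=R^h(X,Y)+g(\xi,\xi)X\wedge Y.$$

Let $\xi$ be non-isotropic. The second Bianchi identity for $h$ gives $\nabla^h_\xi R^h=0$. By \eqref{conf}, $\nabla_\xi R^h=-2g(\xi,\xi)R^h$. So $\nabla R=0$ if and only if $h$ is flat, and then $g$ has curvature $-g(\xi,\xi)$.

Let $\xi$ be isotropic. The second Bianchi identity for $\nabla$ reads
\begin{equation}\label{B2}
2\,\Su\theta(X)R(Y,Z)+\Su R(S(X,Y),Z)=0.
\end{equation}
By \eqref{cyc}, it holds automatically on $\xi^\perp$, where $\sigma_S(X,Y,Z)\in\Real\xi$. So it is equivalent to $R(Y,Z)=\frac14\Lambda(Y,Z)$ for $Y,Z\in E$. By \eqref{RRh}, this means that $R^h$ vanishes on $\xi^\perp\times\xi^\perp$. The symmetries of $R^h$ then give
$$R^h(q,Y)=\xi\wedge QY,\qquad Y\in E,$$
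for a self-adjoint endomorphism $Q$ of the screen. Therefore
$$R(q,Y)=\xi\wedge QY+\tfrac14S(\omega Y)-\tfrac14\gamma(Y)+\tfrac12S(Y).$$
The form $\gamma$ is $\ad$-invariant by Theorem \ref{ThTypes}. Lemma \ref{LemInv} gives $\gamma(Y)\cdot S=\xi\wedge[\gamma(Y),\omega]$. Together with \eqref{act} and $(\omega\cdot\gamma)(Y)=[\omega,\gamma(Y)]-\gamma(\omega Y)$, this yields
$$R(q,Y)\cdot S=-\xi\wedge\Big(\ad_{QY}-\tfrac14(\omega\cdot\gamma)(Y)+\tfrac12\gamma(Y)\Big).$$
So $R(q,Y)\in\g$ is the first equation of \eqref{data}. That equation makes $S_E(Q\cdot,\cdot,\cdot)$ totally skew-symmetric, so $Q$ commutes with all $\ad_Y$. An endomorphism in $\so(E)+\xi\wedge E$ annihilates $R^h$ if and only if its $\so(E)$-part commutes with $Q$. Hence $R(q,Y)\cdot R^h=0$ is the second equation of \eqref{data}.

Conversely, given the data, define $S$ by \eqref{screen}, $R^h$ as above, and $R$ by \eqref{RRh}. Then \eqref{Bianchi} holds, $R(\xi,\cdot)=0$, and $R(Y,Z)=\frac14\Lambda(Y,Z)$ on $E$. By Lemma \ref{LemInv} and the last computation, all $R(X,Y)$ annihilate $\xi$, $S$ and $R^h$. Hence they annihilate $T$ and $R$. Formula \eqref{cyc} used only \eqref{Bianchi} and $R(U,V)\cdot S=0$, so \eqref{B2} holds as well. By (C), the data define a locally unique geometry. Another choice of $q$ leaves $S_E$ and $Q$ unchanged and adds an arbitrary inner derivation to $\omega$, by \eqref{act}. This proves the classification.

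It remains to find the metric, which is done by the usual construction of Brinkmann coordinates. Put $u=e^\varphi$. The vector field $p=u\xi$ is $\nabla^g$-parallel, and $g(p,\cdot)=du$. Since $R^g=R^h$, the connection induced by $\nabla^g$ on the screen bundle is flat. This connection equals $\nabla_X-\frac12S(X)$.

The field $Q$ is $\nabla$-parallel and commutes with all $\ad_Y$, so it is $\nabla^g$-parallel along $\xi^\perp$. Hence its matrix in a $\nabla^g$-parallel screen frame depends only on $u$. The $\nabla$-geodesic with initial velocity $q$ has parameter $\ln u$, and along it $\omega$ and $Q$ are constant in a $\nabla$-parallel frame. So the matrix is $u^{-\omega/2}Qu^{\omega/2}$. Put $\mathcal Q(u)=u^{-2}u^{-\omega/2}Qu^{\omega/2}$.

Lift the parallel screen frame to sections $e_i$ of $\xi^\perp$. Then $\nabla^ge_i=\beta_i\otimes p$. Viewing $e$ and $\beta$ as $E$-valued 1-forms, we have
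$$de=\beta\wedge du,\qquad d\beta=-du\wedge\mathcal Qe.$$
As $\beta$ is closed modulo $du$, we may change the lifts so that $\beta=b\,du$. Then $e=dx$ and $b=\mathcal Qx+c(u)$. Replacing $x$ by $x+y(u)$, where $\ddot y=\mathcal Qy-c$, we achieve $c=0$. Let $q'$ be the isotropic field orthogonal to all $e_i$ with $g(p,q')=1$. As a 1-form it satisfies $dq'=-du\wedge\langle\mathcal Qx,dx\rangle$. Hence $q'=dv+\frac12\langle\mathcal Qx,x\rangle du$, and $g=2\,du\,q'+\langle dx,dx\rangle$ is the metric \eqref{wave}. \qed

\section{Proof of Theorem \ref{ThCompl}}

By \eqref{conn}, $\nabla^g_X\xi=g(\xi,\xi)X-\theta(X)\xi+\frac12FX$. Let $c$ be a geodesic with $g(\dot c,\dot c)=\eta\in\{1,-1,0\}$. The function $\alpha=\theta(\dot c)$ satisfies
$$\dot\alpha=\eta\,g(\xi,\xi)-\alpha^2.$$
Isotropic vectors span the tangent space, so there are isotropic $Y,Y'$ with $\theta(Y)<0$ and $g(Y,Y')=1$. Take $\dot c(0)=aY+\frac{\eta}{2a}Y'$ with $a>0$ so large that $\alpha(0)<0$ and $\alpha(0)^2>2|g(\xi,\xi)|$. Then $\dot\alpha\leq-\frac12\alpha^2$ for all non-negative times. So $\alpha$ blows up in finite time, and $c$ is incomplete. \qed

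\end{document}
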